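\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\ca{{\mathcal A}}\def\ce{{\mathcal E}}\def\cf{{\mathcal F}}
\def\br{{\mathbb R}}\def\bb{{\mathbf B}}
\def\eps{\varepsilon}\def\f{\varphi}\def\r{\rho}\def\s{\sigma}
\def\g{\gamma}\def\l{\lambda}\def\D{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Spectral triples for sub-Gaussian fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\br^n$ be a compact Ahlfors regular set of dimension $d$ carrying a diffusion with sub-Gaussian heat kernel estimates and walk dimension $w>2$. Examples are the Sierpi\'nski gasket, the Sierpi\'nski carpet and the Menger sponge. We prove that the root $D=\D^{1/w}$ of the Laplacian is the Dirac operator of a spectral triple on $K$. Its Connes distance is bi-Lipschitz equivalent to the Euclidean distance, its metric dimension is $d$, and its volume is comparable to the Hausdorff measure. If $w\le d+1$, as is the case when $K$ is quasiconvex, the energy functional $\tr(|D|^{-s/2}|[D,f]|^2|D|^{-s/2})$ has abscissa of convergence $d+2-w$, and its generalized residues are Dirichlet forms comparable to the given one. On the gasket and on every generalized Sierpi\'nski carpet they are multiples of the standard Dirichlet form. For quasiconvex $K$ the exponent $1/w$ is sharp. The embedding in $\br^n$ cannot be dispensed with.
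\end{abstract}
\maketitle

\section{Introduction}

Noncommutative Geometry describes a space by means of a single operator. On a closed Riemannian manifold the square root of the Laplacian already yields the dimension, the volume, the Dirichlet integral and, up to a bounded factor, the distance. Many fractals have a canonical Laplacian, and Lapidus proposed in the nineties to base their noncommutative geometry on it \cite{La}. This was carried out for the volume on p.c.f.\ fractals in \cite{KiLa}. In this paper we obtain the distance and the energy as well, for a class of fractals defined only by heat kernel estimates.

The spaces we consider have two exponents. A ball of radius $r$ has volume of order $r^d$, and the diffusion generated by the Laplacian $\D$ needs a time of order $r^w$ to leave it, with $w>2$. This behaviour was established for the gasket in \cite{BP}, for nested fractals in \cite{Kum}, and for generalized Sierpi\'nski carpets in \cite{BB,BBKT,Kaj}. The last family contains the usual carpet and the Menger sponge.

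\medskip

A spectral triple $(\ca,\mathcal H,D)$ \cite{Co} gives a volume through the functional $\tr(f|D|^{-s})$, and a distance through the formula
\[
\r_D(x,y)=\sup\{|f(x)-f(y)|: f\in\ca,\ \|[D,f]\|\le1\}.
\]
The triples which recover the distance of a self-similar fractal have usually been assembled as direct sums of elementary ones, attached to pairs of points or to curves \cite{Co,CIL,CIS,LS,GI}. Cipriani, Guido, Isola and Sauvageot \cite{CGIS} placed a deformed circle on each lacuna of the gasket. They showed that the standard Dirichlet form is then, up to a constant, the residue of the \emph{energy functional}
\begin{equation}\label{Z}
Z_f(s)=\tr\big(|D|^{-s/2}\,|[D,f]|^2\,|D|^{-s/2}\big)
\end{equation}
at the point $\log(12/5)/\log2$, which they called the energy dimension. Guido and Isola obtained analogous results for nested fractals \cite{GI}. The authors of \cite{CGIS} point out that they know no counterpart of the energy dimension in classical analysis on fractals. They also leave open (\S4.5) whether such formulas produce Dirichlet forms by themselves, for fractals or for general spectral triples.

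\medskip

We take $\mathcal H=L^2(K)$ and
\[
D=\D^{1/w}.
\]
No building blocks, parameters or self-similarity enter this definition. Our results are the following.
\begin{itemize}
\item If $K\subset\br^n$, the functions having bounded commutator with $D$ are dense in $C(K)$, and $\r_D$ is bi-Lipschitz equivalent to the Euclidean distance (Theorem \ref{thm:metric}). The metric dimension is $d$, and the volume is comparable to the Hausdorff measure (Theorem \ref{thm:vol}).
\item If $w\le d+1$, then $Z_f$ has abscissa of convergence
\[
d_E=d+2-w
\]
for every non-constant $f$ of finite energy. Each generalized residue at $d_E$ is a strongly local regular Dirichlet form, comparable to the given one and with the same domain (Theorem \ref{thm:energy}). For these triples this answers the question of \cite{CGIS}.
\item On the gasket and on every generalized Sierpi\'nski carpet, the standard Dirichlet form and the Hausdorff measure are recovered exactly, up to normalization (Theorem \ref{thm:exact}).
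\end{itemize}
On the gasket $d+2-w=\log(12/5)/\log2$. So the energy dimension found in \cite{CGIS} is an invariant of the Laplacian, and it falls short of the Hausdorff dimension by exactly $w-2$.

The main point is the statement on the distance. The commutator $[D,f]$ is a singular integral of critical order, the analogue of Calder\'on's commutator \cite{Cal}. In $\br^n$ it is bounded for every Lipschitz function. On a fractal it is unbounded even for one of the coordinate functions (Remark \ref{rem:coord}). There is no general reason why it should be bounded for any non-constant function, and on the Laakso space, which satisfies the same heat kernel estimates, it never is (Proposition \ref{prop:Laakso}).

For subsets of $\br^n$ we proceed as follows. The inequality $w>2$ forces every ball of $K$ to contain a point from which all rays leave $K$ by a definite amount. Near such a point a Lipschitz function can be made constant without increasing its slope close to $K$. Repeating this at all places and scales, we obtain Lipschitz functions which separate points at unit rate but vary only on a porous set. Their commutators are bounded by almost orthogonality.

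\medskip

We now compare with other constructions. The triples of Hinz, Kelleher and Teplyaev \cite{HKT} are also built from a Dirichlet form. They use an energy dominant measure and its intrinsic metric, in place of the Hausdorff measure and the given distance. Gerontogiannis and Mesland \cite{GM} obtain a triple on any Ahlfors regular space from a logarithmic Laplacian; it is not finitely summable. The lower powers $\D^{\g/w}$, $\g<1$, commute boundedly with Lipschitz functions for elementary reasons, and give a snowflaked distance. We include them, since they reproduce the dimensions of the deformation in \cite[\S5]{CGIS}.

Two features of \cite{CGIS} are not obtained here. Our operator is positive, so its K-homology class is zero. Also, we do not prove that the ordinary residue exists. On the gasket and the carpets we prove instead that the ratios $Z_f/Z_g$ converge.

Some of the tools are borrowed. The flattening of Lipschitz functions is in the spirit of the constructions in \cite{ACP,AGPP}. Lemma \ref{lem:onedir} is a quantitative relative of the vanishing of curve modulus for $w>2$, proved by Chen \cite{Chen}. The lower bound for commutators uses the median method of \cite{LOR}. The description of the energy by Besov integrals is known \cite{GHL,PP}, and Dirichlet forms were obtained as limits of such integrals in \cite{KuSt}.

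Section 2 fixes the setting, Section 3 constructs the Lipschitz functions, and Section 4 contains the results on the triples. Section 5 discusses the limits of their validity. Standard kernel estimates are collected in the Appendix.

\section{Sub-Gaussian fractals}

\subsection{The spaces}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the relevant variables, and $A\asymp B$ if also $B\lesssim A$. Double integrals are taken with respect to $\mu\otimes\mu$, and $\r$ stands for $\r(x,y)$.

\begin{dfn}
A \emph{sub-Gaussian fractal} is a compact metric space $(K,\r)$ of diameter $1$, together with
\begin{itemize}
\item[$(i)$] a probability measure $\mu$ such that $\mu(B(x,r))\asymp r^d$ for $0<r\le1$, where $d>0$;
\item[$(ii)$] a strongly local regular Dirichlet form $(\ce,\cf)$ on $L^2(K,\mu)$, with generator $\D\ge0$, whose semigroup $P_t=e^{-t\D}$ has a continuous kernel satisfying, for some $w>2$ and all $t>0$,
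\begin{equation}\label{H}
c\,(t\wedge1)^{-d/w}\,1_{\{\r^w\le t\}}\le p_t(x,y)\le C\,(t\wedge1)^{-d/w}\exp(-c\,\r\,t^{-1/w}).
\end{equation}
\end{itemize}
It is called \emph{Euclidean} if $K\subset\br^n$ and $\r(x,y)=|x-y|$.
\end{dfn}

The usual two-sided sub-Gaussian estimates imply \eqref{H}. Hence the examples in the Introduction are Euclidean sub-Gaussian fractals. If $K$ is quasiconvex, then $w\le d+1$ \cite{GHL}. We put $\ce[f]=\infty$ for $f\notin\cf$.

By \eqref{H}, $\D$ has discrete spectrum $0=\l_0<\l_1\le\l_2\le\dots$, with an orthonormal basis of bounded real eigenfunctions $\f_k$, $\f_0=1$. Moreover $|p_t-1|\lesssim e^{-\l_1t}$ for $t\ge1$. We shall use the kernels
\begin{align*}
j_\s(x,y)&=\frac{\s}{\Gamma(1-\s)}\int_0^\infty t^{-1-\s}p_t(x,y)\,dt, &&0<\s<1,\\
R^\tau_\s(x,y)&=\frac1{\Gamma(\s)}\int_0^\infty t^{\s-1}\big(p_{t+\tau}(x,y)-1\big)\,dt, &&\s>0,\ \tau\ge0,
\end{align*}
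with $R_\s=R^0_\s$, and the Besov integrals
\[
I_\beta[f]=\iint\frac{|f(x)-f(y)|^2}{\r^{\,d+\beta}} .
\]
Their properties are given in Lemma \ref{lem:A}. In particular $j_\s\asymp\r^{-d-\s w}$ is the jump kernel of $\D^\s$.

\subsection{The triples}

Outside Section 5 we fix $\g\in(0,1]$, the main case being $\g=1$, and set
\[
\theta=\g/w<1/2,\qquad D=\D^\theta,\qquad \nu_k=\l_k^\theta .
\]
By convention, negative powers of $|D|$ act as the identity on constants. Accordingly $\nu_0^{-s}$ means $1$.

Let $\ca$ be the set of $f\in C(K)$ for which the form $(Dh,fg)-(\bar fh,Dg)$, $g,h\in\dom D$, is bounded on $L^2$, and let $[D,f]$ be the corresponding operator. Elements of $\ca$ preserve $\dom D$, so $\ca$ is a unital $*$-algebra. Since $D$ has compact resolvent, $(\ca,L^2(K,\mu),D)$ is a spectral triple on $K$ as soon as $\ca$ is dense in $C(K)$.

As in \cite{CGIS}, the energy functional is needed for functions outside $\ca$. For $f\in L^2$ we put $f_{jk}=(\f_j,f\f_k)=f_{kj}$ and
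\begin{equation}\label{Zdef}
Z_f(s)=\sum_{k\ge0}\nu_k^{-s}\sum_{j\ge0}(\nu_j-\nu_k)^2|f_{jk}|^2\in[0,\infty].
\end{equation}
This agrees with \eqref{Z} when $f\in\ca$.

A \emph{generalized limit} $\omega$ at $s_0$ is a state on the bounded functions on a right neighbourhood of $s_0$, vanishing on those which tend to $0$ as $s\downarrow s_0$. The \emph{generalized residue} $\Res^\omega_{s=s_0}Z(s)$ is the value of $\omega$ on $(s-s_0)Z(s)$.

\section{Lipschitz functions with plateaux}

In this section $K\subset\br^n$ is a Euclidean sub-Gaussian fractal. Balls of $K$ are denoted by $B$, and balls of $\br^n$ by $\bb$.

\subsection{Blocked points}

\begin{lem}\label{lem:onedir}
There is $a_0\in(0,1)$ such that, for every $x\in K$, $r\in(0,1]$ and unit vector $e$, there are $z\in B(x,r)$ and $t\in[0,r]$ with $\dist(z+te,K)\ge a_0r$.
\end{lem}
\begin{proof}
Set $\tau=(r/A)^w$ and $u=\tau^{d/w}p_\tau(x,\cdot)$. By \eqref{H} we may fix $A\ge2$, independent of $x$ and $r$, such that $u\ge c$ on $B(x,r/A)$ and $u\le c/2$ outside $B(x,r/2)$. Since $\|\D^{1/2}P_{\tau/2}\|^2\le1/\tau$,
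\[
\ce[u]\le\tau^{2d/w-1}p_\tau(x,x)\lesssim r^{d-w}.
\]
Suppose that the conclusion fails at $x,r,e$ with $a_0=1/N$, for an integer $N\ge8A$. We show that $N$ is bounded.

Put $h=r/N$. If $\dist(y,K)<h$, let $\bar u(y)$ be the mean of $u$ on $K\cap\bb(y,2h)$, a set of measure $\asymp h^d$. For $z\in B(x,r/2A)$ the numbers $\bar u(z+khe)$, $0\le k\le N$, are all defined, and $\bar u(z)-\bar u(z+re)\ge c/2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\frac{c^2}{4N}&\le\sum_{k=0}^{N-1}|\bar u(z+khe)-\bar u(z+(k+1)he)|^2\\
&\lesssim h^{-2d}\sum_{k=0}^{N-1}\iint_{|y-y'|<5h}1_{\{|y-z-khe|<2h\}}\,|u(y)-u(y')|^2 .
\end{align*}
Integrate over $z\in B(x,r/2A)$. For fixed $y$ and $k$, the points $z\in K$ with $|y-z-khe|<2h$ form a set of measure $\lesssim h^d$. By Lemma \ref{lem:A} $(iv)$,
\[
r^d/N\lesssim Nh^{-d}\cdot h^{d+w}\,\ce[u]\lesssim N^{1-w}r^d .
\]
Thus $N^{w-2}\lesssim1$, and $w>2$.
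\end{proof}

\begin{dfn}
A point $z\in K$ is \emph{$(a,r)$-blocked} if for every unit vector $e$ there is $t\in[0,r]$ with $\dist(z+te,K)\ge ar$.
\end{dfn}

\begin{prop}\label{prop:blocked}
There is $a\in(0,1)$ such that every ball $B(x,r)$, $r\le1$, contains an $(a,r)$-blocked point.
\end{prop}
\begin{proof}
Let $e_1,\dots,e_M$ be an $a_0/4$-dense subset of the unit sphere. Put $x_0=x$ and $r_i=(a_0/8)^ir/2$. Lemma \ref{lem:onedir} gives, successively, points $x_i\in B(x_{i-1},r_{i-1})$ and numbers $t_i\in[0,r_{i-1}]$ with $\dist(x_i+t_ie_i,K)\ge a_0r_{i-1}$.

The point $z=x_M$ lies in $B(x,r)$, and $|z-x_i|<2r_i=a_0r_{i-1}/4$ for $i\ge1$. If $|e-e_i|\le a_0/4$, it follows that
\[
\dist(z+t_ie,K)\ge a_0r_{i-1}/2\ge(a_0/8)^Mr .\qedhere
\]
\end{proof}

\subsection{The construction of the functions}

We fix $a$ as in Proposition \ref{prop:blocked}, and set
\[
b=a^2/96,\qquad N(r)=\{y\in\br^n:\dist(y,K)<ar/2\}.
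\]

\begin{lem}\label{lem:flat}
Let $z$ be $(a,r)$-blocked, and let $g$ be a real $1$-Lipschitz function on the closed ball $Q=\overline\bb(z,r)$. There is a $2$-Lipschitz function $\tilde g$ on $Q$ which equals $g$ on $\partial Q$, is constant on $\bb(z,br)$, and is $1$-Lipschitz on every segment contained in $Q\cap N(r)$.
\end{lem}
\begin{proof}
Translate and dilate so that $z=0$ and $r=1$, and write $N=N(1)$. Define the cost of a polygonal path in $\br^n$ as its length inside $N$ plus twice its length outside $N$. Let $\psi(y)$ be the infimum of the costs of the paths from $0$ to $y$. Then $\psi$ is $2$-Lipschitz, $\psi(0)=0$, and $\psi$ is $1$-Lipschitz on segments contained in $N$.

We claim that $\psi(e)\ge1+2b$ for every unit vector $e$. Choose $t\in[0,1]$ such that $q=te$ has distance at least $a$ from $K$. Then $|q|\ge a$, and $\bb(q,a/2)$ is disjoint from $N$. A path from $0$ to $e$ which meets $\bb(q,a/4)$ has length at least $a/4$ outside $N$, so its cost is at least $1+a/4$. Any other path crosses the hyperplane $\{y\cdot e=t\}$ at distance at least $a/4$ from $q$. Its length is then at least
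\[
\sqrt{t^2+a^2/16}+(1-t)\ge1+a^2/48 .
\]
This proves the claim.

The function $v=(\psi-2b)_+$ vanishes on $\bb(0,b)$, and on $\partial Q$ we have $v\ge1\ge|g-g(0)|$. Therefore
\[
\tilde g=\max\big\{g(0)-v,\ \min\{g,\ g(0)+v\}\big\}
\]
has the required properties.
\end{proof}

\begin{dfn}
Let $\kappa\in(0,1)$. A function $f$ on $K$ has \emph{$\kappa$-plateaux} if every ball $B(x,r)$, $r\le1$, contains a point $z$ such that $f$ is constant on $B(z,\kappa r)$.
\end{dfn}

\begin{thm}\label{thm:plateaux}
There is $\kappa>0$ such that, for any $x_0,y_0\in K$, some real $2$-Lipschitz function $f$ with $\kappa$-plateaux satisfies $f(x_0)-f(y_0)=|x_0-y_0|$.
\end{thm}
\begin{proof}
Let $r_k=(b/8)^k$. For each $k\ge1$ take a maximal $8r_k$-separated subset of $K$, and choose an $(a,r_k)$-blocked point within distance $r_k$ of each of its elements. The closed Euclidean balls of radius $r_k$ around the chosen points are pairwise disjoint. Discard those, at most two, which contain $x_0$ or $y_0$, and call the others the \emph{zones} of generation $k$.

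Before discarding, the concentric balls of radius $9r_k$ cover $K$. By Ahlfors regularity there is therefore a constant $A\ge1$ such that every ball $B(x,Ar_k)$ with $Ar_k\le1$ contains at least three chosen points. So it contains the centre of a zone of generation $k$.

We construct $2$-Lipschitz functions $f_k$ on $\br^n$ which are $1$-Lipschitz on the segments contained in $N(r_k)$. Let $f_0$ be a linear function of norm $1$ with $f_0(x_0)-f_0(y_0)=|x_0-y_0|$, and suppose that $f_{k-1}$ is given. A zone of generation $k$ is convex, and it is contained in $N(r_{k-1})$ because $r_k<ar_{k-1}/2$. Hence $f_{k-1}$ is $1$-Lipschitz on it. On each such zone where $f_{k-1}$ is not constant, replace $f_{k-1}$ by the function given by Lemma \ref{lem:flat}. Elsewhere leave it unchanged. The resulting function $f_k$ is continuous. Cutting a segment at the boundaries of the zones, and using $N(r_k)\subset N(r_{k-1})$, we see that $f_k$ has the two Lipschitz properties.

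Since $|f_k-f_{k-1}|\le3r_k$, the sequence converges uniformly to a $2$-Lipschitz function $f$. The values at $x_0$ and $y_0$ are never changed.

Let $z$ be the centre of a zone of generation $k$, so that $f_k$ is constant on $\bb(z,br_k)$. If $f_{j-1}$ is constant on $\bb(z,R)$, then $f_j$ is constant on $\bb(z,R-2r_j)$. Indeed, a zone of generation $j$ which meets the smaller ball is contained in the larger one, and is left unchanged. As $\sum_{j>k}2r_j\le br_k/2$, the function $f$ is constant on $\bb(z,br_k/2)$.

Finally, given $B(x,r)$ with $r\le1$, take the least $k\ge1$ with $Ar_k\le r$. Then $r_k\ge br/8A$, and the conclusion holds with $\kappa=b^2/16A$.
\end{proof}

The set where such a function varies is porous. We need the usual consequence for its measure.

\begin{lem}\label{lem:porous}
Let $f$ have $\kappa$-plateaux, and let $S(h)$ be the set of $x\in K$ such that $f$ is not constant on $B(x,h)$. There are $C,\eta>0$, depending only on $K$ and $\kappa$, such that
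\[
\mu\big(S(h)\cap B(x,R)\big)\le C\,(h/R)^\eta R^d,\qquad x\in K,\quad 0<h\le R\le2 .
\]
\end{lem}
\begin{proof}
Put $m(h,R)=\mu(S(h)\cap B(x,R))$ and $q=\kappa/16$. For $h\le2$, let $\{x_i\}$ be a maximal $h/2$-separated subset of $S(h/2)\cap B(x,R)$. Choose $z_i\in B(x_i,h/8)$ such that $f$ is constant on $B(z_i,2qh)$. The balls $B(z_i,qh)$ are pairwise disjoint, and they lie in $(S(h)\setminus S(qh))\cap B(x,R+h)$. Hence
\[
m(qh,R)\le m(h/2,R)\le C\sum_i\mu(B(z_i,qh))\le C\big(m(h,R+h)-m(qh,R)\big).
\]
Thus $m(qh,R)\le\frac C{1+C}\,m(h,R+h)$. By iteration, $m(h,R)\le(\frac C{1+C})^k\mu(B(x,3R))$ whenever $q^{-k}h\le R$.
\end{proof}

\section{Spectral triples on sub-Gaussian fractals}

Now $K$ is any sub-Gaussian fractal, unless otherwise stated.

\subsection{The dimension and the volume}

\begin{thm}\label{thm:vol}
The function $\tr|D|^{-s}$ has abscissa of convergence $d/\g$. For every generalized limit $\omega$, the functional
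\[
f\mapsto\Res^\omega_{s=d/\g}\tr(f|D|^{-s})
\]
on $C(K)$ is given by a measure $\mu_\omega\asymp\mu$.
\end{thm}
\begin{proof}
We have $\tr(f|D|^{-s})=\int f(x)(1+R_{\theta s}(x,x))\,d\mu(x)$ whenever $\tr|D|^{-s}<\infty$, and for $f=1$ this holds for all $s>0$. Since $p_t(x,x)\asymp t^{-d/w}$ for $t\le1$, the quantity $R_{\theta s}(x,x)$ is finite exactly when $s>d/\g$. It is $\asymp(s-d/\g)^{-1}$ as $s\downarrow d/\g$, uniformly in $x$.
\end{proof}

\subsection{The commutator condition and the Connes metric}

We start with the estimate from below.

\begin{prop}\label{prop:lower}
If $f\in\ca$, then $|f(x)-f(y)|\lesssim\|[D,f]\|\,\r(x,y)^\g$.
\end{prop}
\begin{proof}
We may assume that $f$ is real. Let $g,h\in\cf\cap C(K)\subset\dom D$ be nonnegative, with disjoint supports. By subordination, $Dh(x)=-\int j_\theta(x,y)h(y)\,d\mu(y)$ outside the support of $h$, and likewise for $g$. Therefore
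\[
\Big|\iint(f(x)-f(y))\,j_\theta(x,y)\,g(x)h(y)\Big|\le\|[D,f]\|\,\|g\|_2\|h\|_2 .
\]
By the regularity of $\ce$, this extends to the indicator functions of two disjoint compact sets.

Let $B$ be a ball of radius $r\le2$, and let $m$ be a median of $f$ on $B$. Apply the inequality to $\overline B\cap\{f\ge m+\epsilon\}$ and $\overline B\cap\{f\le m\}$, and let $\epsilon\downarrow0$. The second set has measure $\gtrsim r^d$, and $j_\theta\gtrsim r^{-d-\g}$ on $\overline B\times\overline B$. We get $\int_B(f-m)_+\,d\mu\lesssim r^{d+\g}\|[D,f]\|$. The same holds for $(f-m)_-$. So the mean oscillation of $f$ on $B$ is $\lesssim r^\g\|[D,f]\|$. The result follows by telescoping the means of $f$ on dyadic balls around $x$ and $y$.
\end{proof}

For a real Lipschitz function $f$ and $k\ge0$, let $T_k$ be the integral operator with kernel
\[
T_k(x,y)=(f(x)-f(y))\,j_\theta(x,y)\,1_{\{2^{-k-1}<\r\le2^{-k}\}} .
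\]

\begin{lem}\label{lem:trunc}
If $M=\sup_N\|\sum_{k\le N}T_k\|<\infty$, then $f\in\ca$ and $\|[D,f]\|\le M$.
\end{lem}
\begin{proof}
Let $D_Ng(x)=\int_{\r>2^{-N-1}}(g(x)-g(y))j_\theta(x,y)\,d\mu(y)$. This is a bounded self-adjoint operator, and $[D_N,f]=\sum_{k\le N}T_k$. By Lemma \ref{lem:A} $(ii)$, $(D_Nh,g)\to(D^{1/2}h,D^{1/2}g)$ for $g,h\in\dom D^{1/2}$. Multiplication by $f$ preserves $\dom D^{1/2}$, because $\sup_y\int\r^2j_\theta\,d\mu(x)<\infty$. Hence, for $g,h\in\dom D$,
\[
(Dh,fg)-(fh,Dg)=\lim_N\,(h,[D_N,f]g).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
Let $K$ be Euclidean and $\g=1$. A real Lipschitz function $f$ with $\kappa$-plateaux belongs to $\ca$, and $\|[D,f]\|\le C_\kappa\Lip(f)$.
\end{prop}
\begin{proof}
Let $\Lip(f)=1$. With the notation of Lemma \ref{lem:porous},
\[
|T_k(x,y)|\lesssim2^{kd}\,1_{\{\r\le2^{-k}\}}\,1_{S(2^{1-k})}(x).
\]
The kernels are real and antisymmetric, so $T_k^*=-T_k$. Their row and column integrals are uniformly bounded. For $l\le k$, Lemma \ref{lem:porous} gives
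\[
\iint|T_l(x,y)|\,|T_k(y,z)|\,d\mu(y)\,d\mu(z)\lesssim2^{ld}\,\mu\big(S(2^{1-k})\cap B(x,2^{1-l})\big)\lesssim2^{-\eta(k-l)} .
\]
The column integrals of the kernel of $T_lT_k$ are $\lesssim1$. By Schur's test,
\[
\|T_l^*T_k\|=\|T_lT_k^*\|\lesssim2^{-\eta|k-l|/2}\qquad\text{for all }k,l .
\]
The Cotlar--Stein lemma \cite[Ch.~VII, \S2]{St} bounds the partial sums of $\sum T_k$, and Lemma \ref{lem:trunc} applies.
\end{proof}

\begin{thm}\label{thm:metric}
Assume that $\g=1$ and $K$ is Euclidean, or that $\g<1$. Then $\ca$ is dense in $C(K)$, so that $(\ca,L^2(K,\mu),D)$ is a spectral triple on $K$, and
\[
\r_D(x,y)\asymp\r(x,y)^\g,\qquad x,y\in K .
\]
\end{thm}
\begin{proof}
Proposition \ref{prop:lower} gives $\r_D\lesssim\r^\g$. If $\g=1$, the opposite inequality follows from Theorem \ref{thm:plateaux} and Proposition \ref{prop:upper}.

If $\g<1$, let $r=\r(x_0,y_0)$ and $f=\min\{\r(x_0,\cdot),r\}$. Then
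\[
\sup_x\int|f(x)-f(y)|\,j_\theta\,d\mu(y)\lesssim\sup_x\int\min\{\r,r\}\,\r^{-d-\g}\,d\mu(y)\lesssim r^{1-\g}.
\]
By Schur's test and Lemma \ref{lem:trunc}, $\|[D,f]\|\lesssim r^{1-\g}$. Hence $\r_D(x_0,y_0)\gtrsim r^\g$.

In both cases $\ca$ separates points, and it is dense by the Stone--Weierstrass theorem.
\end{proof}

\begin{rem}\label{rem:coord}
For $\g=1$ the algebra $\ca$ does not contain all Lipschitz functions. Indeed $f\in\ca$ implies $f=f\cdot1\in\dom D$, that is, $I_2[f]<\infty$. But the coordinate functions on a Euclidean $K$ satisfy $\sum_iI_2[x_i]=\iint\r^{-d}=\infty$.
\end{rem}

\subsection{The Dirichlet form}

In the rest of this section we assume $w\le d+\g$, and set
\[
\delta=2-\frac{w-d}\g\ \ge1,\qquad \eps=\g(s-\delta),\qquad \eps_0=\frac{w-2\g}2 .
\]
For $\g=1$ we have $\delta=d_E$. We consider only those $s$ for which $0<\eps\le\eps_0$. Note that
\begin{equation}\label{gs}
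\g s=d+2\g-w+\eps\le d-\eps_0 .
\end{equation}
We first write the energy functional as a double integral.

\begin{lem}\label{lem:kernel}
If $f\in L^2$ and $I_{w-\eps}[f]<\infty$, then
\begin{equation}\label{kernel}
Z_f(s)=\iint|f(x)-f(y)|^2\,k_s(x,y),
\end{equation}
where
\[
k_s=\tfrac12\,j_{2\theta}\,(1+R_{\theta s})-j_\theta\,R_{\theta(s-1)} .
\]
Moreover $|k_s|\lesssim\r^{-d-w+\eps}$, uniformly in $s$.
\end{lem}
\begin{proof}
Since $P_t\f_k=e^{-t\l_k}\f_k$, expanding the square gives
\begin{multline*}
(f\f_k,(1-P_t)f\f_k)-(1-e^{-t\l_k})\|f\f_k\|^2\\
=\frac12\iint|f(x)-f(y)|^2\f_k(x)\f_k(y)\,p_t(x,y).
\end{multline*}
Let $\s\in\{\theta,2\theta\}$, and integrate against $\frac\s{\Gamma(1-\s)}t^{-1-\s}dt$. The right-hand side converges absolutely, because $I_{\s w}[f]\le I_{w-\eps}[f]$. We obtain
\[
A_\s:=\sum_j(\l_j^\s-\l_k^\s)|f_{jk}|^2=\frac12\iint|f(x)-f(y)|^2\f_k(x)\f_k(y)\,j_\s(x,y).
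\]
The identity $(\nu_j-\nu_k)^2=(\nu_j^2-\nu_k^2)-2\nu_k(\nu_j-\nu_k)$ shows that the inner sum in \eqref{Zdef} equals $A_{2\theta}-2\nu_kA_\theta$.

Multiply by $e^{-\tau\l_k}\nu_k^{-s}$, with $\tau>0$, and sum over $k$. By Lemma \ref{lem:A} $(iii)$ we get the right-hand side of \eqref{kernel}, with $R^\tau$ in place of $R$. The same lemma and \eqref{gs} bound this kernel, uniformly in $\tau\ge0$, by a multiple of
\[
\r^{-d-2\g}\r^{\g s-d}+\r^{-d-\g}\r^{\g(s-1)-d}=2\r^{-d-w+\eps}.
\]
Let $\tau\downarrow0$, using monotone convergence for the sum and dominated convergence for the integral.
\end{proof}

We have no control on the sign of $k_s$, so the lower bound needs a separate argument.

\begin{lem}\label{lem:twosided}
For every $f\in L^2$ we have $Z_f(s)\asymp I_{w-\eps}[f]$, uniformly in $s$.
\end{lem}
\begin{proof}
The upper bound follows from Lemma \ref{lem:kernel}. For $0\le\l\le\l'$,
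\[
e^{-t\l}-e^{-t\l'}=t^\theta\int_\l^{\l'}(tu)^{1-\theta}e^{-tu}\,u^{\theta-1}du\lesssim t^\theta e^{-t\l/2}(\l'^{\,\theta}-\l^\theta).
\]
Hence, for $k\le j$,
\begin{align*}
\int_0^2(e^{-t\l_j}-e^{-t\l_k})^2\,t^{\theta(s-2)-1}dt
&\lesssim(\nu_j-\nu_k)^2\int_0^2e^{-t\l_k}t^{\theta s-1}dt\\
&\lesssim(\nu_j-\nu_k)^2\,\nu_k^{-s}.
\end{align*}
Computing the Hilbert--Schmidt norm of $[P_t,f]$ in two ways, we find
\[
\sum_{j,k}(e^{-t\l_j}-e^{-t\l_k})^2|f_{jk}|^2=\iint|f(x)-f(y)|^2\,p_t(x,y)^2 .
\]
Since $f_{jk}=f_{kj}$, the last two formulas give
\[
Z_f(s)\gtrsim\iint|f(x)-f(y)|^2\int_{\r^w}^{2\r^w}p_t(x,y)^2\,t^{\theta(s-2)-1}dt .
\]
By \eqref{H} and \eqref{gs}, the inner integral is $\gtrsim\r^{\g(s-2)-2d}=\r^{-d-w+\eps}$.
\end{proof}

\begin{thm}\label{thm:energy}
Let $K$ be a sub-Gaussian fractal with $w\le d+\g$.
\begin{itemize}
\item[$(i)$] For every $f\in L^2$,
\[
\ce[f]\lesssim\liminf_{s\downarrow\delta}\,(s-\delta)Z_f(s)\le\limsup_{s\downarrow\delta}\,(s-\delta)Z_f(s)\lesssim\ce[f].
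\]
In particular, $Z_f$ has abscissa of convergence $\delta$ for every non-constant $f\in\cf$.
\item[$(ii)$] For every generalized limit $\omega$, the formula
\[
\ce_\omega[f]=\Res^\omega_{s=\delta}Z_f(s),\qquad f\in\cf,
\]
defines a strongly local regular Dirichlet form on $L^2(K,\mu)$, and $\ce_\omega\asymp\ce$.
\end{itemize}
\end{thm}
\begin{proof}
$(i)$ Combine Lemma \ref{lem:twosided} with Lemma \ref{lem:A} $(iv)$. For the abscissa, note that $Z_f(s)$ decreases in $s$, up to a bounded factor coming from the finitely many $\nu_k<1$.

$(ii)$ The functional $\ce_\omega$ is a nonnegative quadratic form, and it is comparable to $\ce$ by $(i)$. Hence it is closed, and $\cf\cap C(K)$ is a core. For each $r>0$ the kernels $k_s$ are uniformly bounded on $\{\r\ge r\}$, so this set does not contribute to the residue of \eqref{kernel}. If $f$ is constant near the support of $g$, then $(f(x)-f(y))(g(x)-g(y))$ vanishes for small $\r$. This proves strong locality.

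It remains to prove the Markov property, which it suffices to check on the core \cite[Thm.~3.1.1]{FOT}. Let $f\in\cf\cap C(K)$ be real, and let $\phi\in C^1(\br)$ satisfy $0\le\phi'\le1$. Choose $\psi$ with $\psi'=(1-\phi'^2)^{1/2}$. By the mean value theorem and uniform continuity,
\[
|\phi(f(x))-\phi(f(y))|^2+|\psi(f(x))-\psi(f(y))|^2=(1+o(1))\,|f(x)-f(y)|^2
\]
uniformly as $\r\to0$. Insert this in \eqref{kernel}, and use the bound on $|k_s|$ together with $\eps I_{w-\eps}[f]\lesssim\ce[f]$. We obtain
\[
\ce_\omega[\phi\circ f]+\ce_\omega[\psi\circ f]=\ce_\omega[f].
\]
Since $\ce_\omega\ge0$, it follows that $\ce_\omega[\phi\circ f]\le\ce_\omega[f]$.
\end{proof}

\subsection{The standard Dirichlet form on the gasket and the carpets}

Let $K$ be the Sierpi\'nski gasket, or a generalized Sierpi\'nski carpet in the sense of \cite{BBKT}. We give it the Euclidean distance, scaled to diameter $1$, the normalized Hausdorff measure and the standard Dirichlet form. It is a quasiconvex Euclidean sub-Gaussian fractal. For the inequality $w>2$ on the carpets see \cite[Thm.~2.7]{Kaj}.

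Let $F_1,\dots,F_N$ be the defining similitudes, of ratio $1/L$, so that $N=L^d$. Let $V_0$ consist of the three vertices of the gasket, or of the points of the carpet on the boundary of its cube. Put $U=K\setminus V_0$ and $V=\bigcup_iF_i(V_0)\supset V_0$. Then $\mu(V)=0$, and $F_i(U)$ is open in $K$ and disjoint from $F_j(K)$ for $j\ne i$. Denote by $\Gamma[f]$ the energy measure of $f\in\cf$. We use four known facts.
\begin{itemize}
\item[(S1)] The form $\ce$ is invariant under the symmetries of the triangle, respectively of the cube. A continuous function $f$ is in $\cf$ if and only if all $f\circ F_i$ are, and then $\ce[f]=L^{w-d}\sum_i\ce[f\circ F_i]$.
\item[(S2)] A Dirichlet form with domain $\cf$ which is comparable to $\ce$ and has the properties (S1) is a multiple of $\ce$. For the carpets this follows from the uniqueness theorem of \cite{BBKT}, in the form stated in \cite[Thm.~2.4]{Kaj}. For the gasket see \cite[\S4.6]{CGIS}, and recall that finitely harmonic functions are dense in $\cf$.
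\item[(S3)] The Poincar\'e inequality
\[
\iint_{B(z,r)\times B(z,r)}|f(x)-f(y)|^2\lesssim r^{d+w}\,\Gamma[f](B(z,Cr))
\]
holds for $f\in\cf$. It is a consequence of the heat kernel estimates \cite{BBK}.
\item[(S4)] $\Gamma[f](V)=0$ for all $f\in\cf$. For the carpets see \cite[Prop.~4.15]{Hino}. For the gasket $V$ is finite, and energy measures have no atoms (cf.\ \cite[Lemma 2.7]{BBKT}).
\end{itemize}

The operator $D$ is not local, but its kernels are self-similar up to lower order terms away from $V$.

\begin{lem}\label{lem:local}
Let $W\subset U$ be compact. For $x,y\in W$,
\begin{align*}
j_\s(F_ix,F_iy)&=L^{d+\s w}j_\s(x,y)+O(1),\\
R_\s(F_ix,F_iy)&=L^{d-\s w}R_\s(x,y)+O(1),
\end{align*}
whenever the kernels are finite. The error terms depend on $W$. The second one is uniform for $\s$ in bounded subsets of $(0,\infty)$.
\end{lem}
\begin{proof}
Let $p^U_t$ denote the heat kernel killed outside $U$. By (S1), composition with $F_i$ identifies the parts of $\ce$ on $F_i(U)$ and on $U$, up to scaling. Hence
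\[
p_t^{F_i(U)}(F_ix,F_iy)=L^d\,p^U_{L^wt}(x,y).
\]
By the strong Markov property at the exit time from $U$, and by \eqref{H},
\[
0\le p_t(x,y)-p_t^U(x,y)\le\sup_{u\le t,\ z\notin U}p_u(z,y)\le C_W\,(t\wedge1),\qquad y\in W.
\]
The same holds for $F_i(U)$. Thus
\[
|p_t(F_ix,F_iy)-L^dp_{L^wt}(x,y)|\le C_W\,(t\wedge1),\qquad x,y\in W .
\]
Insert this in the definitions of the kernels. For $R_\s$, use $|p_t-1|\lesssim e^{-\l_1t}$ on $t\ge1$.
\end{proof}

\begin{thm}\label{thm:exact}
Let $K$ be the Sierpi\'nski gasket or a generalized Sierpi\'nski carpet, and let $w-d\le\g\le1$. For every generalized limit $\omega$, the form $\ce_\omega$ is a positive multiple of $\ce$, and $\mu_\omega$ is a positive multiple of $\mu$. Consequently
\[
\lim_{s\downarrow\delta}\frac{Z_f(s)}{Z_g(s)}=\frac{\ce[f]}{\ce[g]},\qquad
\lim_{s\downarrow d/\g}\frac{\tr(h|D|^{-s})}{\tr|D|^{-s}}=\int_Kh\,d\mu,
\]
for all $f,g\in\cf$ with $g$ non-constant, and all $h\in C(K)$.
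\end{thm}
\begin{proof}
The symmetries of $K$ act on $L^2$ by unitaries commuting with $D$, so $\ce_\omega$ is invariant. By Theorem \ref{thm:energy} and (S2), it suffices to prove that $\ce_\omega$ is self-similar.

Let $f\in\cf\cap C(K)$, and let $A\subset K$ be closed. Cover $A$ by balls of radius $r$ with bounded overlap, and apply (S3). This gives
\[
\int_A\int_{B(x,r)}|f(x)-f(y)|^2\lesssim r^{d+w}\,\Gamma[f]\big(\{\r(\cdot,A)\le Cr\}\big).
\]
Summing over dyadic values of $r$, we obtain
\begin{equation}\label{bdry}
\limsup_{s\downarrow\delta}\,(s-\delta)\int_A\int_K|f(x)-f(y)|^2\,|k_s(x,y)|\lesssim\Gamma[f](A).
\end{equation}

Let $W=\{\r(\cdot,V_0)\ge\eta\}$, with $\eta>0$. Lemma \ref{lem:local} and \eqref{gs} give
\[
k_s(F_ix,F_iy)=L^{2d}\,L^{w-d-\eps}\,k_s(x,y)+O(\r^{-d-2\g}),\qquad x,y\in W .
\]
Since $I_{2\g}[f\circ F_i]<\infty$, the error term does not contribute to the residue. After a change of variables, the contribution of $F_i(W)\times F_i(W)$ to $\ce_\omega[f]$ is therefore $L^{w-d}$ times the contribution of $W\times W$ to $\ce_\omega[f\circ F_i]$.

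The sets $F_i(W)\times F_j(W)$ with $i\ne j$ stay away from the diagonal, and contribute nothing. The remaining pairs are controlled by \eqref{bdry}, applied to $f$ with $A$ the closure of $K\setminus\bigcup_iF_i(W)$, and to $f\circ F_i$ with $A$ the closure of $K\setminus W$. These sets decrease to $V$ and $V_0$ as $\eta\downarrow0$. By (S4),
\[
\ce_\omega[f]=L^{w-d}\sum_i\ce_\omega[f\circ F_i].
\]
Hence $\ce_\omega$ is a multiple of $\ce$.

For the volume, apply Lemma \ref{lem:local} with $x=y$ and $\s=\theta s\downarrow d/w$. It shows that $\mu_\omega(F_i(A))=L^{-d}\mu_\omega(A)$ for Borel sets $A\subset U$. Also $\mu_\omega(V)=0$, because $\mu_\omega\asymp\mu$. So $\mu_\omega$ is self-similar with equal weights, and it is a multiple of $\mu$.

Finally, take for $\omega$ the limit along an ultrafilter. The two ratios tend to the stated values along every ultrafilter converging to the abscissa from the right. Hence they converge.
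\end{proof}

\section{The range of the exponent and the Laakso space}

We show that the hypotheses of Theorem \ref{thm:metric} cannot be removed. The first statement covers $\D^{1/2}$, which is therefore not a Dirac operator on a quasiconvex sub-Gaussian fractal.

\begin{prop}
If $K$ is quasiconvex and $1<\g\le w/2$, only the constants have bounded commutator with $\D^{\g/w}$.
\end{prop}
\begin{proof}
The proof of Proposition \ref{prop:lower} uses only $\theta\le1/2$. A function which is H\"older of exponent $\g>1$ is constant on rectifiable curves.
\end{proof}

We now recall the Laakso space $X$ \cite{Laa}. Start from an oriented unit edge. At each step replace every edge by six edges four times shorter: one edge, then two parallel paths of two edges, then one edge. The limit is a compact geodesic space. It is the union of $6^m$ cells of level $m$, each a copy of $X$ scaled by $4^{-m}$. It has a height function $h:X\to[0,1]$, which increases at unit speed along oriented edges.

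Give measure $6^{-m}$ and resistance $3^{-m}$ to the cells of level $m$. These resistances are consistent under subdivision. They define a self-similar resistance form, whose resistance metric is $\asymp\r^{\log3/\log4}$. By the heat kernel estimates for resistance forms \cite{Kum2}, $X$ is a sub-Gaussian fractal with
\[
d=\frac{\log6}{\log4},\qquad w=\frac{\log18}{\log4}>2 .
\]

\begin{prop}\label{prop:Laakso}
On the Laakso space, only the constants have bounded commutator with $D=\D^{1/w}$.
\end{prop}
\begin{proof}
Let $f\in\ca$ be real. It is Lipschitz by Proposition \ref{prop:lower}, and constants below may depend on $f$. Let $C$ be a cell of diameter $r$, with initial vertex $x_0$, and let $F_C:X\to C$ be the natural similitude. Put
\[
f_C=r^{-1}\big(f\circ F_C-f(x_0)\big).
\]

\emph{First step.} We show that $I_2[f_C]\lesssim1$. Let $\chi$ be equal to $1$ on $C$ and to $0$ at the other vertices of the same level, and harmonic in each cell of that level. Then $0\le\chi\le1$, $\chi$ vanishes outside $\overline B(x_0,2r)$, and $\ce[\chi]\lesssim r^{d-w}$. By the spectral theorem,
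\[
\|D\chi\|^2\le\|\chi\|^{2-4\theta}\ce[\chi]^{2\theta}\lesssim r^{d-2}.
\]
Outside $B(x_0,4r)$ we have $|D\chi|\lesssim r^d\r(x_0,\cdot)^{-d-1}$. Hence $g=(f-f(x_0))\chi$ satisfies
\[
\|Dg\|\le\|[D,f]\chi\|+\|(f-f(x_0))D\chi\|\lesssim r^{d/2}.
\]
By Lemma \ref{lem:A} $(ii)$, $I_2[f_C]\le r^{-d}I_2[g]\lesssim1$.

\emph{Second step.} Let $s(C)$ be the increment of $f$ between the two ends of $C$, divided by $r$. Choose a random decreasing sequence of cells $C_m$ of level $m$. At each step take each of the two single edges with probability $1/4$, and each of the other four with probability $1/8$. Then $s(C_m)$ is a bounded martingale.

If $f$ is not constant, some cell has non-zero slope. So the limit $s_\infty$ of the martingale is non-zero with positive probability. For each $k$, orthogonality of the increments gives $\sum_m\mathbb E\,|s(C_{m+k})-s(C_m)|^2<\infty$. Each cell $k$ levels below $C_m$ has conditional probability at least $8^{-k}$. Therefore, almost surely and for every $k$, the slopes of all these cells tend to $s_\infty$ as $m\to\infty$. The functions $f_{C_m}$ are uniformly Lipschitz, so they converge uniformly to $s_\infty h$. By the first step and Fatou's lemma, $I_2[h]<\infty$.

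On the other hand, the pairs of points lying in a common cell of level $1$ contribute
\[
6\cdot6^{-2}\cdot4^{-2}\cdot4^{d+2}\,I_2[h]=I_2[h]
\]
to $I_2[h]$, and the other pairs contribute a positive amount. So $I_2[h]=\infty$, a contradiction.
\end{proof}

We collect the properties of $D=\D^{\g/w}$ on a sub-Gaussian fractal.
\begin{itemize}
\item For $0<\g<1$ it gives a spectral triple with $\r_D\asymp\r^\g$ and metric dimension $d/\g$.
\item For $\g=1$ the same is true if $K$ is Euclidean, and it may fail otherwise.
\item For $1<\g\le w/2$ and $K$ quasiconvex, the algebra is trivial.
\item For $0<\g\le1$ with $\g\ge w-d$, the energy dimension is $2-(w-d)/\g$, and the generalized residues are Dirichlet forms comparable to $\ce$. On the gasket and the carpets they are multiples of $\ce$.
\end{itemize}
On the gasket $w-d=\log(5/3)/\log2$. The two dimensions are then those found in \cite[\S5]{CGIS}, with $\g$ in the role of the parameter $\beta$ used there.

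\appendix
\section{Estimates on the kernels}

\begin{lem}\label{lem:A}
Let $K$ be a sub-Gaussian fractal.
\begin{itemize}
\item[$(i)$] $\int_0^2t^{\alpha/w-1}p_t(x,y)\,dt\asymp\r^{\alpha-d}$, uniformly for $\alpha$ in compact subsets of $(-\infty,d)$.
\item[$(ii)$] For $0<\s<1$ we have $j_\s\asymp\r^{-d-\s w}$, and for all $g\in L^2$
\[
\|\D^{\s/2}g\|^2=\frac12\iint|g(x)-g(y)|^2j_\s(x,y)\in[0,\infty].
\]
\item[$(iii)$] Let $\s_0<d/w$. Then $|R_\s^\tau|\lesssim\r^{\s w-d}$, uniformly for $0<\s\le\s_0$ and $\tau\ge0$. Off the diagonal, $R^\tau_\s\to R_\s$ as $\tau\downarrow0$. For $\tau>0$,
\[
R_\s^\tau(x,y)=\sum_{k\ge1}e^{-\tau\l_k}\l_k^{-\s}\f_k(x)\f_k(y),
\]
with uniform convergence.
\item[$(iv)$] For $f\in L^2$, $0<r\le1$ and $0<\eps\le w$,
\[
\iint_{\r\le r}|f(x)-f(y)|^2\lesssim r^{d+w}\ce[f],\qquad \eps I_{w-\eps}[f]\lesssim\ce[f].
\]
Moreover $\liminf_{\eps\downarrow0}\eps I_{w-\eps}[f]\gtrsim\ce[f]$.
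\end{itemize}
\end{lem}
\begin{proof}
$(i)$ For the upper bound substitute $t=\r^wu$ in \eqref{H}. For the lower bound integrate over $[\r^w,2\r^w]$.

$(ii)$ The estimate follows from $(i)$, since $t\ge2$ contributes $O(1)$. The formula follows from $\l^\s=\frac\s{\Gamma(1-\s)}\int_0^\infty(1-e^{-t\l})t^{-1-\s}dt$ and from
\begin{equation}\label{Et}
(g,(1-P_t)g)=\frac12\iint|g(x)-g(y)|^2p_t(x,y).
\end{equation}

$(iii)$ By \eqref{H}, $|p_{t+\tau}-1|\lesssim\min\{\r^{-d},t^{-d/w}\}$ for $t\le1$. For $t\ge1$ it is $\lesssim e^{-\l_1t}$. Split the integral at $\r^w$ and at $1$, and note that $\s\Gamma(\s)\asymp1$. The limit follows by dominated convergence. The series converges uniformly because $\|\f_k\|_\infty\le C_te^{t\l_k}$ and $\tr P_t<\infty$ for every $t>0$.

$(iv)$ The quantities $\ce^{(t)}[f]=t^{-1}(f,(1-P_t)f)$ increase to $\ce[f]$ as $t\downarrow0$. The first inequality follows from \eqref{Et} and \eqref{H} with $t=r^w$. By \eqref{Et} and $(i)$,
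\[
I_{w-\eps}[f]\asymp\int_0^2t^{\eps/w-1}\,\ce^{(t)}[f]\,dt .
\]
The right-hand side, multiplied by $\eps/w$, is at most $2\ce[f]$ and tends to $\ce[f]$ as $\eps\downarrow0$.
\end{proof}

\end{document}
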